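\documentclass[12pt]{amsart}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\n}{{\mathbf n}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bo}{{\mathbf 0}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}\frenchspacing

\title[A short proof of isomorphism rigidity]
{A short proof of isomorphism rigidity\\in entropy rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Einsiedler and Ward that
factor maps between certain algebraic $\ZZ^3$-actions of entropy
rank two are affine. The main step shows that a circle-valued
function which satisfies the defining relations and has non-zero
mean is measurable with respect to a Pinsker $\sigma$-algebra.
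Their result on invariant measures also follows. The proof uses a
digit expansion, a congruence in a finite ring and the mean ergodic
theorem.
\end{abstract}

\maketitle

\section{Introduction}

A choice of $d$ commuting automorphisms of a compact metrizable
abelian group defines an {\bf algebraic $\ZZ^d$-action}. When $d>1$
and the entropy is zero, measurable maps that intertwine two such
actions are often forced to be algebraic. Results of this kind were
obtained for tori and solenoids in~\cite{KKS} and~\cite{EL}, and for
zero-dimensional groups in~\cite{KS}, \cite{BS} and~\cite{E}.
Einsiedler and Ward~\cite{EW} treated a class of $\ZZ^3$-actions,
called $ET$, which includes actions on infinite-dimensional connected
groups. They analyse conditional measures on a lexicographic
half-space with the help of results from~\cite{E}, repeat the
analysis at all scales, and find translations preserving the graph
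joining by counting and compactness.

Bhattacharya~\cite{B} later proved a much more general theorem, for
zero-entropy actions all of whose lower rank sub-actions have
completely positive entropy. His argument uses valuations to produce
shrinking subgroups, the finiteness and upper semi-continuity of
entropy for sub-actions, and the product theorem for Pinsker
$\sigma$-algebras from~\cite{GTW}. It also uses~\cite{EL} to deal
with toral factors, although that step is not needed for $ET$
systems.

The aim of this note is to prove the theorem of Einsiedler and Ward,
in full, without any of these tools. Beyond Pontryagin duality we
need only the mean ergodic theorem and basic properties of the
entropy of a finite partition.

Several of the ideas have earlier sources. The closest in spirit is
the elementary argument of Lyons~\cite{L} for measures on the circle
invariant under $\times2$ and $\times3$, which combines Fourier
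coefficients with congruences for powers of one multiplier; see
also~\cite{R}, \cite{F} and~\cite{H}. Using total ergodicity against
an automorphism of a finite group is a central step in~\cite{EW}, as
it is in~\cite{E} and~\cite{HMM}, and our finite ring plays the role
of the dual of that group. Thouvenot's idea of studying the measure
on the graph of a map is implicit below, and testing that measure
one character at a time occurs in~\cite[Lemma~2.4]{B}. The digits
are those of the usual symbolic cover (see~\cite{ES}). The
simplification comes from the identity~\eqref{e:average}, applied in
the factor generated by a single character. It shows at once that
this factor is determined by its own future, so that neither
conditional measures nor a passage to large scales is required.

We use the standard notation of~\cite{S}. Put $\bT=\mathbb R/\ZZ$
and $\chi(t)=e^{2\pi it}$, let
$R_3=\ZZ[u_1^{\pm1},u_2^{\pm1},u_3^{\pm1}]$, and write
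$\bu^\n=u_1^{n_1}u_2^{n_2}u_3^{n_3}$. If $\alpha$ is a
measure-preserving $\ZZ^3$-action on a probability space $(X,\mu)$,
then the rule
\[
 \bu^\n F=F\circ\alpha^\n
\]
makes the measurable functions $F\colon X\to\bT$ into an
$R_3$-module, and does the same for $L^\infty(\mu)$. Functions and
$\sigma$-algebras are always taken modulo null sets. An algebraic
action $\mathsf X=(X,\alpha)$ preserves the Haar measure
$\lambda_X$, and the continuous homomorphisms $X\to\bT$ form a
countable submodule $M$, the {\bf dual module}. It determines the
action, and we write $\mathsf X=\mathsf X_M=(X_M,\alpha_M)$.

Given algebraic $\ZZ^3$-actions $\mathsf X_1$ and $\mathsf X_2$, call
a Borel map $\varphi\colon X_1\to X_2$
\begin{itemize}
\item {\bf equivariant} if
$\varphi\circ\alpha_1^\n=\alpha_2^\n\circ\varphi$ holds
$\lambda_{X_1}$-a.e.\ for each $\n\in\ZZ^3$;
\item {\bf affine} if it agrees $\lambda_{X_1}$-a.e.\ with the sum
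of a continuous homomorphism and a constant.
\end{itemize}
Factor maps and conjugacies are particular equivariant maps.

\begin{exam}\label{x:helmet}
The `space helmet' of~\cite[Ex.~5.8]{ELMW} is the action with dual
module $R_3/\langle1+u_1+u_2,u_3-2\rangle$. It is the shift on the
group of all $x\in\bT^{\ZZ^3}$ satisfying
\[
 x_\n+x_{\n+\e_1}+x_{\n+\e_2}=0,\qquad x_{\n+\e_3}=2x_\n
 \qquad(\n\in\ZZ^3),
\]
and is the model case for what follows.
\end{exam}

Section~\ref{s:class} states the theorem and reduces it to
Proposition~\ref{p:main}, which is proved in Section~\ref{s:proof}.
The examples in Section~\ref{s:examples} are illustrations, and are
not used in the proofs.

\section{The class $ET$ and isomorphism rigidity}\label{s:class}

Following~\cite{EW}, we say that
\begin{itemize}
\item $g\in\ZZ[u_3]$ is {\bf expanding} if it is monic and has no
zero in the closed unit disc;
\item $f\in\ZZ[u_1,u_2]$ is {\bf triangular} if, for some $a\ge1$,
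its Newton polygon has vertices $(0,0)$, $(a,0)$, $(0,a)$, and the
coefficient of $f$ at each vertex is $\pm1$.
\end{itemize}
The action $\mathsf X_M$ is $ET$ if $M$ is Noetherian and is
annihilated by an expanding polynomial and by a triangular one. Both
families of polynomials are closed under multiplication (Newton
polygons add, and vertex coefficients multiply).

Throughout, $\Lambda=\ZZ\e_2+\ZZ\e_3$. Recall that the {\bf Pinsker
$\sigma$-algebra} $\Pi$ of the sub-action $\alpha\vert_\Lambda$ is
the $\Lambda$-invariant $\sigma$-algebra with the property that a
finite partition $Q$ is $\Pi$-measurable exactly when
$h_\mu(\alpha\vert_\Lambda,Q)=0$. The sub-action has {\bf completely
positive entropy} if $\Pi$ is trivial.

The following is~\cite[Th.~4]{EW}, stated for all equivariant maps.

\begin{theo}\label{t:main}
Let $\mathsf X_1$ be a mixing $ET$ action for which
$\alpha_1\vert_\Lambda$ has completely positive entropy, and let
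$\mathsf X_2$ be any $ET$ action. Then all equivariant maps
$\varphi\colon X_1\to X_2$, and in particular all factor maps, are
affine.
\end{theo}

It is a consequence of a statement about a single function.

\begin{prop}\label{p:main}
Let $\alpha$ be a measure-preserving $\ZZ^3$-action on a probability
space $(X,\mu)$, with $\alpha^{k\e_1}$ ergodic for every $k\ge1$.
Let $f$ be triangular and $g$ expanding. If a measurable function
$F\colon X\to\bT$ satisfies
\[
 fF=gF=0\quad\text{and}\quad\int\chi(F)\dd\mu\ne0,
\]
then $F$ is $\Pi$-measurable.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By taking products, choose a triangular $f$ and an expanding $g$
that annihilate both dual modules $M_1$ and $M_2$. Fix $m\in M_2$.
The function $\chi(m\circ\varphi)$ has modulus one, so one of its
Fourier coefficients is non-zero. That is, there is some
$m'\in M_1$ for which
\[
 F=m\circ\varphi-m'
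\]
has $\int\chi(F)\dd\lambda_{X_1}\ne0$. Equivariance gives
$p(m\circ\varphi)=(pm)\circ\varphi$ for all $p\in R_3$, so
$fF=gF=0$. Since $\alpha_1$ is mixing, Proposition~\ref{p:main}
applies, and since $\Pi$ is trivial it shows that $F$ is constant.

Distinct characters do not differ by a constant, so $m'$ is
determined by $m$, and $m\mapsto m'$ is a homomorphism $M_2\to M_1$.
Its dual is a continuous homomorphism $\psi\colon X_1\to X_2$ such
that $m\circ(\varphi-\psi)$ is a.e.\ constant for every $m\in M_2$.
As $M_2$ is countable and separates the points of $X_2$, the map
$\varphi-\psi$ is a.e.\ constant.
\end{proof}

The measure rigidity statement~\cite[Prop.~6]{EW} was not needed
for this, but it follows just as quickly.

\begin{coro}\label{c:meas}
Let $\mu$ be an invariant Borel probability measure for an $ET$
action $\mathsf X_M$, ergodic under $\alpha_M^{k\e_1}$ for every
$k\ge1$. Then $\mu$ is invariant under translation by a closed
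$\alpha_M$-invariant subgroup $Y$ for which the $\Lambda$-action on
$X_M/Y$ has zero entropy with respect to the image of $\mu$.
\end{coro}

\begin{proof}
Write $\widehat\mu(m)=\int\chi(m)\dd\mu$. The set
$W=\{m\in M:\widehat\mu(m)\ne0\}$ is preserved by every $\bu^\n$, so
its annihilator $Y$ is a closed invariant subgroup. Translation by
$y\in Y$ multiplies $\widehat\mu(m)$ by $\chi(m(y))$, which is $1$
for $m\in W$, and therefore preserves $\mu$. The Borel
$\sigma$-algebra of $X_M/Y$ is generated by the elements of $W$, and
these are $\Pi$-measurable by Proposition~\ref{p:main}.
\end{proof}

\section{Examples}\label{s:examples}

The first example outlines the proof of Proposition~\ref{p:main} in
the model case, and the second shows that the powers of
$\alpha^{\e_1}$ in its hypothesis are needed. The `future' for the
$\Lambda$-action will be the punctured quadrant
\[
 S=\{\n\in\Lambda:n_2\ge0,\ n_3\ge0\}\setminus\{\bo\}.
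\]

\begin{exam}
For the relations of Example~\ref{x:helmet} we have
$u_1F=(1-u_2-u_3)F$. Hence each difference $u_1^jF-F$ with $j\ge0$
is an integer combination of the future values $\bu^\n F$,
$\n\in S$. The averages over $j$ of $\chi(u_1^jF-F)$ converge to
$\chi(-F)\int\chi(F)\dd\mu$. If the integral is not zero, it follows
that the future determines $F$. Now let $Q$ be the partition given
by the first binary digit of $F$. Since $u_3$ shifts binary digits,
the future of $F$ is also the future of $Q$. Thus $Q$ is determined
by its own future, and has zero entropy.
\end{exam}

\begin{exam}
This is a version of a well-known construction for Ledrappier's
shift. Let $M=R_3/\langle1+u_1^2+u_2^2,u_3-2\rangle$, regard $X_M$
as a subgroup of $\bT^{\ZZ^3}$, and let $Y$ and $Y'$ be the
subgroups on which $x_\n$ vanishes for all odd, respectively all
even, $n_1$. They are exchanged by $\alpha_M^{\e_1}$ and preserved
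by $\alpha_M\vert_\Lambda$. The dual of $Y$ is the domain
$\ZZ[\frac12,u_2^{\pm1},(1+u_2^2)^{-1}]$, on which $u_1^2$ acts as
$-(1+u_2^2)$. This is not a root of unity, so $\alpha_M^{2\e_1}$ is
ergodic for $\lambda_Y$, and $\alpha_M^{\e_1}$ is ergodic for
$\mu=\frac12(\lambda_Y+\lambda_{Y'})$.

The function $F(x)=x_\bo$ has $\int\chi(F)\dd\mu=\frac12$. Under
$\lambda_Y$ the coordinates $x_{j\e_2}$ are independent and uniform,
so the first binary digits of the $x_\n$ with $\n\in S\cup\{\bo\}$
are independent fair bits. The first digit of $F$ therefore has
entropy at least $\frac12\log2$ for $\alpha_M\vert_\Lambda$ and
$\mu$, and $F$ is not $\Pi$-measurable.
\end{exam}

\section{Proof of Proposition~\ref{p:main}}\label{s:proof}

We encode $F$ by a finite partition $Q$, and show that $Q$ is
measurable with respect to its own future. All that we use about $f$
is that $f(0,0)=\pm1$ and that, as a polynomial in $u_1$, it has
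leading term $\pm u_1^a$.

\subsection*{Digits}
Let $\widetilde F\colon X\to[0,1)$ be the lift of $F$, and put
$D=g\widetilde F$. This function is bounded, and is integer-valued
because $gF=0$, so it takes finitely many values. As $g$ has no zero
in the closed unit disc, $1/g(z)=\sum_{j\ge0}b_jz^j$ with
$\sum|b_j|<\infty$. Since $u_3$ is an isometry of $L^\infty(\mu)$,
it follows that
\begin{equation}\label{e:digits}
 \widetilde F=\sum_{j\ge0}b_j\,u_3^jD.
\end{equation}
Let $Q$ be the finite partition of $X$ according to the values of
\[
 D,\ u_1D,\ \dots,\ u_1^{a-1}D.
\]
For $E\subset\Lambda$ write $Q_E=\bigvee_{\n\in E}\alpha^{-\n}Q$,
and let $\cA$ be the $\sigma$-algebra $Q_S$, where as above
$S=\{\n\in\Lambda:n_2,n_3\ge0\}\setminus\{\bo\}$.

\subsection*{A finite ring}
Let $I$ be the ideal $\langle f,g,u_2,u_3\rangle$ of the polynomial
ring $\ZZ[u_1,u_2,u_3]$. We claim that
\begin{equation}\label{e:future}
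 pF\text{ is $\cA$-measurable for every }p\in I.
\end{equation}
Indeed, $pF=(u_2p_2+u_3p_3)F$ for some polynomials $p_2,p_3$, and
after division by $f$ we may assume that both have degree less than
$a$ in $u_1$. So $pF$ is an integer combination of functions
$\bu^\n u_1^iF$ with $\n\in S$ and $0\le i<a$. Each of these is
$\cA$-measurable by~\eqref{e:digits}, because $S+\e_3\subset S$.

The quotient
\[
 \ZZ[u_1,u_2,u_3]/I\cong\ZZ[u_1]/\langle g(0),f(u_1,0)\rangle
\]
is a finite ring, with $|g(0)|^a$ elements, and $u_1$ is a unit in
it because $f(0,0)=\pm1$. Hence there is some $k\ge1$ with
\begin{equation}\label{e:period}
 u_1^{jk}-1\in I\quad\text{for all }j\ge0.
\end{equation}

\subsection*{An ergodic average}
Let $G=\bu^\n F$, where $n_1,n_2,n_3\ge0$. Since $\alpha^{k\e_1}$ is
ergodic and $G$ has the same distribution as $F$, the mean ergodic
theorem gives
\begin{equation}\label{e:average}
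\begin{split}
 \frac1J\sum_{j=0}^{J-1}\chi\bigl((u_1^{jk}-1)G\bigr)
 &=\chi(-G)\cdot\frac1J\sum_{j=0}^{J-1}\chi(G)\circ\alpha^{jk\e_1}\\
 &\longrightarrow\chi(-G)\int\chi(F)\dd\mu
\end{split}
\end{equation}
in $L^2(\mu)$ as $J\to\infty$. The left-hand side is
$\cA$-measurable by~\eqref{e:future} and~\eqref{e:period}, and the
integral is not zero. Therefore $G$ is $\cA$-measurable, and so is
its lift $\bu^\n\widetilde F$. Each $u_1^iD$ with $i\ge0$ is a
linear combination of such lifts, so $Q$ is $\cA$-measurable.

\subsection*{Entropy}
It follows that
\begin{equation}\label{e:entropy}
 h_\mu(\alpha\vert_\Lambda,Q)\le H_\mu(Q\mid\cA)=0.
\end{equation}
The inequality is standard, and we recall why it holds. Let
$B_r=\{\n\in\Lambda:0\le n_2,n_3<r\}$, and list the points of $B_N$
in order of decreasing $n_2+n_3$. With at most $2rN$ exceptions, a
point $\n$ is preceded in this list by all of
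$\n+(B_r\setminus\{\bo\})$. The chain rule gives
\[
 H_\mu(Q_{B_N})\le
 N^2H_\mu(Q\mid Q_{B_r\setminus\{\bo\}})+2rNH_\mu(Q).
\]
Dividing by $N^2$, and letting first $N$ and then $r$ tend to
infinity, yields the inequality.

By~\eqref{e:entropy}, $D$ is $\Pi$-measurable. Since $\Pi$ is
invariant under $\alpha^{\e_3}$, the expansion~\eqref{e:digits}
shows that $F$ is $\Pi$-measurable as well.\qed

\section{Remarks}

The proof uses less than Theorem~\ref{t:main} assumes. The modules
need not be Noetherian, $g$ need not be monic, and mixing enters
only through the ergodicity of the maps $\alpha_1^{k\e_1}$. In place
of a triangular polynomial one may take any $f\in\ZZ[u_1,u_2,u_3]$
with constant term $\pm1$ whose leading term as a polynomial in
$u_1$ is $\pm u_1^a$, $a\ge1$. These conditions are also preserved
under products, and the only change in the argument is to write
$f(u_1,0,0)$ and $f(0,0,0)$ for $f(u_1,0)$ and $f(0,0)$.

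On the other hand, the position of the zeros of $g$ is essential for
the one-sided expansion~\eqref{e:digits}. In particular the argument
does not apply to commuting automorphisms of a finite-dimensional
torus, and it does not give a new proof of the general theorem
in~\cite{B}.

\end{document}
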